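# Church Synthesis with Bounds: Deciding Games with ωB- and ωS-Regular Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Church's synthesis problem for specifications that constrain the asymptotic behaviour of quantities such as waiting times. The standard automata for such properties are the nondeterministic ωB-, ωS- and ωBS-automata of Bojańczyk and Colcombet. Their emptiness problem has been known to be decidable since 2006, but synthesis has remained open. We settle it for all three models. For ωB- and ωS-automata it is decidable: the player with the ωB-regular objective needs only finite memory, and the opponent needs only a computable strategy. For ωBS-automata it is undecidable. The positive result builds on ω-regular approximations that are exact on lasso words, a technique from register-bounded synthesis. No such approximation of the specification itself preserves the winner in general, so we apply the technique to a family of partial runs selected during the play. The same construction handles partial observation and, for ωB-automata, lookahead and branching-time constraints.

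## 1 Introduction

**Synthesis.** Church's problem is a game of infinite duration. In every round the environment, Adam, writes an input letter, and the system, Eve, answers with an output letter. Eve wins if the resulting word belongs to the specification. Büchi and Landweber [6] showed how to determine the winner, and how to build a finite-state winning strategy, when the specification is ω-regular.

**Specifications with bounds.** An ω-regular specification can require that every request be served. It cannot require that the waiting times have some finite bound. To express such properties, Bojańczyk and Colcombet [4] gave automata counters that can be incremented and reset but not read. The values reached must be bounded in an *ωB-automaton* and must tend to infinity in an *ωS-automaton*. An *ωBS-automaton* has counters of both kinds. They proved that emptiness is decidable, and that the ωB-regular languages are exactly the complements of the ωS-regular ones. This extends Büchi's theory of ω-automata, and it raises the question whether the Büchi–Landweber theorem extends too.

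**Nondeterminism.** The classical solution first determinises the specification, which is impossible here. The words $a^{n_1}ba^{n_2}b\cdots$ with $\liminf n_i<\infty$ form an ωB-regular language that is $\mathbf\Sigma^0_3$-complete [18]. Deterministic automata accepting by any Boolean combination of parity and boundedness conditions only define Boolean combinations of $\mathbf\Sigma^0_2$ sets [1]. The run that makes a play winning may thus be identifiable only once the play is over.

**Known synthesis results.** Games with bounds are decidable when the play itself determines the counter values. This covers finitary games [8], games with costs [14], and games whose arena carries the counters, even pushdown arenas [7]. Bojańczyk [2] decides all specifications in weak MSO with the unbounding quantifier U, which correspond to deterministic max-automata [1]. By the topological argument above, these results do not cover ωB- or ωS-automata.

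| Specification | Synthesis |
|---|---|
| ω-regular | decidable [6] |
| weak MSO+U | decidable [2] |
| nondeterministic ωB-automaton | **decidable (this paper)** |
| nondeterministic ωS-automaton | **decidable (this paper)** |
| nondeterministic ωBS-automaton | **undecidable (this paper)** |
| MSO+U | undecidable [5] |

*Table 1. Church's problem for specifications with bounds.*

**Contributions.** We prove that synthesis from ωB-automata is decidable in doubly exponential time, and that synthesis from ωS-automata is decidable (Theorem 7). Strategies are unrestricted, and the bound on the counters may depend on the play. Even so, a player who wins with an ωB-regular objective can do so with finite memory, and with a single bound that eventually holds in every play. We transfer the result to three other synthesis settings (Section 4). We then prove that synthesis from ωBS-automata is undecidable (Theorem 12).

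**Technical contributions.** We start from an idea that Exibard, Filiot and Khalimov [13] used to synthesise register transducers. They replace a non-regular property by a larger ω-regular one that agrees with it on lasso words $uv^\omega$, and show that finite-state strategies cannot tell the two apart. Boundedness of a run has such an approximation, which we call *fairness*: a counter that is incremented infinitely often is also reset infinitely often.

Replacing "some run is bounded" by "some run is fair" can change the winner, since the opponent may win by never playing a lasso. We therefore let the player who wants boundedness *annotate* the play with partial runs, and require *all* of them to be fair. Under a finite-state strategy, an expensive partial run can be pumped into an unfair lasso, so all annotated runs are cheap. Our first step isolates what is needed:

> *Games whose objective has an annotated ω-regular approximation are decidable.*

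The main difficulty is to choose the annotation without knowing the future of the play, the accepting run, or its bound. Our second step shows that this can be done:

> *One can select, online, boundedly many fair partial runs at a time, so that every cheap path that starts late enough can be rerouted through boundedly many pieces of them.*

**Related works.** The paper [13] concerns register automata. It notes in passing that no algorithm is known for ωS-regular objectives, and its method avoids those games. Lasso arguments of this kind also appear in [11].

Bojańczyk [3] decides limitedness on finite words by a game in which one player announces sets of transitions whose infinite paths must be fair. Our pumping argument and the scores of Lemma 2 are adapted from that paper, with the latest appearance record of [16] to handle unordered counters. History-deterministic cost automata [9, 10] and the alternating-colour technique [19] also resolve choices online, given a bound in advance. Here no bound is given, and the selection must preserve an infinitary acceptance condition. This is the role of Lemma 3. Its induction on width, by deleting a path, is in the spirit of [20].

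Our undecidability proof uses a budget loop of the kind developed for faulty counter machines [21, 12]. Encoding a computation by the asymptotic behaviour of numbers goes back to [5].

## 2 The Synthesis Problem

For words $w\in\Sigma^\omega$ and $\gamma\in\Gamma^\omega$, we write $w\otimes\gamma$ for their letter-by-letter pairing. Positions are numbered from $0$. A map between infinite words is *causal* if letter $t$ of the image depends only on letters $0,\dots,t$ of the argument.

**Automata with bounds.** An *ωBS-automaton* $A$ over $\Sigma$ has a finite set $Q$ of states, an initial state, counters $0,\dots,d-1$ with $d\ge1$, and a finite set $\Delta$ of transitions. Each counter has type B or type S. A transition has a source state, a letter and a target state. It increments, resets or ignores each counter.

A *path* is a sequence of consecutive transitions. A *run* on $w$ is an infinite path that starts in the initial state and reads $w$. Counters start at $0$. A run is *accepting* if every counter is reset infinitely often, and its values just before the resets are bounded (type B) or tend to infinity (type S). The language $L(A)$ consists of the words with an accepting run.

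In an *ωB-automaton* all counters have type B, and in an *ωS-automaton* all have type S.

**Fact 1** ([4]). *The ωB-, ωS- and ωBS-regular languages each include the ω-regular ones, and each class is closed under union, intersection and projection. The complement of an ωB-regular language is ωS-regular, and conversely. All these constructions are effective.*

**Cost and fairness.** The *cost* of a path is the supremum, over all counters $c$ and all factors of the path that do not reset $c$, of the number of increments of $c$ in the factor. Taking a factor does not increase the cost, and the cost of a concatenation is at most the sum of the costs. A run of an ωB-automaton is accepting iff it has finite cost and resets every counter infinitely often.

An infinite path is *fair* if every counter that it increments infinitely often is reset infinitely often. Infinite paths of finite cost are fair, and fair lasso-shaped paths have finite cost.

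**Games.** Let $\Sigma=I\times O$ and $W\subseteq\Sigma^\omega$. In each round Adam picks a letter of $I$, and then Eve picks a letter of $O$. Eve's *objective* is $W$, and Adam's is its complement. A *strategy* maps the history of a play to the player's next move. It is *finite-state* if a Mealy machine computes it. The *synthesis problem* is:

- input: an automaton $A$ over $I\times O$;
- output: whether Eve has a winning strategy for $W=L(A)$.

**Example.** Let Adam choose letters from $\{a,b\}$, and give Eve no choice. Let $W$ consist of the words with finitely many $b$'s, together with the words $a^{n_1}ba^{n_2}b\cdots$ with $\sup n_i<\infty$. This language is ωB-regular. Adam wins by playing $aba^2ba^3b\cdots$.

However, $W$ contains every lasso. The only ω-regular language that agrees with $W$ on lassos is therefore $\{a,b\}^\omega$, for which Eve wins. The example also shows that a player with an ωS-regular objective may need infinite memory.

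## 3 A Sufficient Condition for Decidability and Its Use for ωB-Automata

We first define annotated approximations and show that they suffice for solving games (Section 3.1). We then prove the combinatorial lemma on selecting partial runs (Section 3.2), and use it to approximate every ωB-regular language (Section 3.3).

### 3.1 Annotated Approximations

A *finite graph* over an alphabet has finitely many vertices, some of them initial, and edges labelled by letters. Its *traces* are the labels of the infinite paths that start in an initial vertex.

**Definition.** An *annotated approximation* of $L\subseteq\Sigma^\omega$ consists of a finite alphabet $\Gamma$, an ω-regular language $R\subseteq(\Sigma\times\Gamma)^\omega$, and a computable causal map $\mathsf{ann}:\Sigma^\omega\to\Gamma^\omega$, such that:

- **(A1)** if $w\in L$, then $w\otimes\mathsf{ann}(w)\in R$;
- **(A2)** if all traces of a finite graph are in $R$, then their projections to $\Sigma$ are all in $L$.

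Condition (A1) says that $R$ over-approximates $L$, and (A2) says that it is exact on finite-state systems. Since $R$ is ω-regular, the hypothesis of (A2) holds as soon as the lasso-shaped traces are in $R$. A single word of $R$ need not project into $L$.

**Theorem 1.** *Let $L$ be the objective of a player $P$, who may be Adam or Eve. Given an annotated approximation of $L$, one can decide whether $P$ has a winning strategy. If so, one can construct a finite-state one. If not, one can construct a computable winning strategy for the opponent.*

*Proof.* Define the *annotated game* by adding a third move to each round, in which $P$ picks a letter of $\Gamma$. The objective of $P$ is $R$. This game is ω-regular. By [6], one of the players has a finite-state winning strategy, and we can compute both the player and the strategy.

Suppose that this player is $P$. The plays consistent with the strategy are the traces of a finite graph: its vertices are the memory states at the beginning of a round, and it has one edge for each choice of the opponent. By (A2), all these plays project into $L$. So $P$ wins the original game by running the same machine and keeping the annotation private.

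Suppose instead that the opponent wins, with a strategy $\tau$. In the original game the opponent runs $\tau$, and at the end of each round feeds it the next letter of $\mathsf{ann}$. This is possible because $\mathsf{ann}$ is causal and computable. For every resulting play $w$, the word $w\otimes\mathsf{ann}(w)$ is consistent with $\tau$, so it is not in $R$. By (A1), $w\notin L$. ∎

### 3.2 Selecting Partial Runs Online

Fix an ωB-automaton $A$ with $n$ states and $d$ counters. We first need a way to compare paths that reach the same state. The following lemma is proved in Appendix A.1.

**Lemma 2.** *Given $N\in\mathbb N$, one can compute for each finite path a* mode*, from a fixed set of size $d!$, and an $N$-score in $\mathbb N$, such that:*

- **(S1)** *if $\rho$ and $\rho'$ have the same last state and mode, and the score of $\rho$ is at most that of $\rho'$, then this remains true after appending the same transition to both;*
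- **(S2)** *every path of cost at most $N$ has score less than $(N+2)^d$;*
- **(S3)** *if the prefixes of an infinite path have bounded scores, then the path is fair.*

A *network* $G$ is given by a nonempty interval of *times* in $\mathbb N$, finite or infinite, together with:

- a set $V_t\subseteq Q$ for each time $t$;
- a set $E_t$ of transitions from $V_t$ to $V_{t+1}$, whenever $t$ and $t+1$ are both times.

Its vertices are the pairs $(q,t)$ with $q\in V_t$, and its *width* is $\max_t|V_t|$. Paths of $G$ carry their times, and an empty path consists of a single vertex.

For a path $\sigma$ of $G$, let $G-\sigma$ be obtained by restricting $G$ to the time span of $\sigma$ and deleting the vertices of $\sigma$. Times are not renumbered. The width of $G-\sigma$ is smaller than that of $G$.

Put $m_k=(2n\cdot d!)^k$, and define $C_0=0$ and $C_k=4C_{k-1}+7$. Then $C_k\le3\cdot4^k$.

**Lemma 3.** *For each $k\le n$, one can assign to every network $G$ of width at most $k$ a set of finite paths of $G$, called* tracks*, such that:*

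- **(T1)** *fewer than $m_k$ tracks end at any time $t$, and they are computable from the part of $G$ up to time $t$;*
- **(T2)** *every prefix of a track is a track;*
- **(T3)** *an infinite path whose finite prefixes are all tracks is fair;*
- **(T4)** *for every $\beta\in\mathbb N$, every finite path of cost at most $\beta$ that starts at a time $\ge\beta$ has the same end vertices as a concatenation of at most $C_k$ pieces, each of which is a single transition of $G$ or a factor of a track.*

Neither the tracks nor $C_k$ depend on $\beta$. This is what removes the need to know a bound in advance.

*Proof.* We use induction on $k$. A network of width $0$ has no paths, so let $k\ge1$.

*Epochs and spines.* We divide time into consecutive intervals called *epochs*, and select paths called *spines*. The first epoch starts at the first time of $G$. In an epoch that starts at time $e$, we use $e$-scores and proceed as follows.

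- The spines ending at $e$ are the empty paths at the vertices of time $e$.
- Given the spines ending at $t$, consider their extensions by one transition of $G$ that have score less than $(e+2)^d$. For each last state and mode that occurs among them, keep one extension of least score, breaking ties lexicographically. These are the spines ending at $t+1$.
- If there is no such extension, the epoch ends at $t$ and a new one starts at $t+1$.

Spines are closed under prefixes, and at most $n\cdot d!$ of them end at any time.

Consider a path of cost at most $e$ from time $e$ to time $t$. By (S1), (S2) and induction on $t$, the time $t$ belongs to the epoch, and some spine ending at $t$ has the same last state and mode as the path and no larger score. Hence:

$$\text{if consecutive epochs start at } e<e', \text{ every path from time } e \text{ to time } e' \text{ has cost}>e.\tag{1}$$

*Tracks.* The tracks of $G$ are the spines, together with the tracks of $G-\sigma$ for every spine $\sigma$. The latter are given by the induction hypothesis for $k-1$. Property (T2) is immediate.

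*Proof of (T1).* If $\sigma'$ is a prefix of $\sigma$, then $G-\sigma'$ is an initial part of $G-\sigma$. So (T1) for $k-1$ gives:

$$\text{if }\sigma'\text{ ends at } t,\text{ then } G-\sigma \text{ and } G-\sigma' \text{ have the same tracks ending at } t.\tag{2}$$

To list the tracks ending at $t$, it therefore suffices to consider the spines ending at $t$. These are computable from the part of $G$ up to $t$. Each contributes itself and fewer than $m_{k-1}$ other tracks. The total is at most $n\cdot d!\cdot m_{k-1}<m_k$.

*Proof of (T3).* Let $\rho$ be an infinite path starting at time $u$, and let $\rho_t$ be its prefix ending at time $t$. Suppose that every $\rho_t$ is a track. If infinitely many of them are spines, then all are. Their scores are then bounded, and $\rho$ is fair by (S3).

Otherwise, call a spine $\sigma$ ending at a time $t\ge u$ *good* if $\rho_t$ is a track of $G-\sigma$. By (2), good spines end at all sufficiently large times. By (T2) and (2), a prefix of a good spine is good if it ends at a time $\ge u$. König's lemma gives an infinite path $\sigma$ whose prefixes ending at times $\ge u$ are all good. By (2), every $\rho_t$ is a track of the infinite network $G-\sigma$. So $\rho$ is fair by the induction hypothesis.

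*Proof of (T4).* Let $\rho$ have cost at most $\beta$ and start at a time $\ge\beta$. Assume first that $\rho$ lies within one epoch, and let $t$ be its last time. Some spine $\sigma$ ends at $t$: if $t$ starts the epoch this is because $V_t\neq\emptyset$, and otherwise it holds by construction. The time span of $\sigma$ contains that of $\rho$.

If $\rho$ shares no vertex with $\sigma$, then it is a path of $G-\sigma$, and $C_{k-1}$ pieces suffice.

Otherwise, replace the part of $\rho$ between its first and last common vertex with $\sigma$ by the corresponding factor of $\sigma$. The part of $\rho$ before the first common vertex is either empty, or a path of $G-\sigma$ followed by one transition. The part after the last common vertex is symmetric. These two paths of $G-\sigma$ have cost at most $\beta$ and start at times $\ge\beta$, so the induction hypothesis applies to them. We obtain at most $2C_{k-1}+3$ pieces.

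In general, (1) shows that at most one epoch starts within the time span of $\rho$. So $\rho$ either lies within one epoch, or consists of two such paths joined by a transition. This gives at most $2(2C_{k-1}+3)+1=C_k$ pieces. ∎

### 3.3 Synthesis from ωB- and ωS-Automata

Let $m=m_n$ and $C=C_n$. Write $[m]=\{1,\dots,m\}$, and let $\Gamma$ be the powerset of $[m]\times\Delta\times[m]$.

A *thread* of $w\otimes\gamma$ is a finite or infinite path $\delta_u\delta_{u+1}\cdots$ of $A$ for which there are indices $i_u,i_{u+1},\ldots\in[m]$ such that each $\delta_t$ reads $w_t$ and $(i_t,\delta_t,i_{t+1})\in\gamma_t$. A thread may start at any time and in any state.

Let $R_A$ be the set of words $w\otimes\gamma$ such that:

- **(R1)** every infinite thread is fair;
- **(R2)** $A$ has a run on $w$ of the form $\rho_0\,\theta_1\,\rho_1\,\theta_2\,\rho_2\cdots$, where $\rho_0$ is a finite path and, for all $j\ge1$, $\theta_j$ is a transition that resets counter $j\bmod d$, and $\rho_j$ is a concatenation of at most $C$ pieces, each a single transition or a finite thread at the corresponding times.

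The next lemma uses standard constructions and is proved in Appendix A.2.

**Lemma 4.** *$R_A$ is recognised by a deterministic parity automaton with doubly exponentially many states and exponentially many priorities, which can be built in doubly exponential time.*

We now verify (A1) and (A2).

**Lemma 5.** *There is a computable causal map $\mathsf{ann}$ with $w\otimes\mathsf{ann}(w)\in R_A$ for all $w\in L(A)$.*

*Proof.* Let $G_w$ be the network with times $\mathbb N$, where $V_t=Q$ and $E_t$ is the set of transitions reading $w_t$. Apply Lemma 3 with $k=n$. For each $t$, number the tracks ending at $t$ by distinct elements of $[m]$, in a fixed computable order.

Let $\gamma_t$ contain $(i,\delta,i')$ iff track $i'$ at time $t+1$ is track $i$ at time $t$ followed by $\delta$. By (T1), the map $\mathsf{ann}(w)=\gamma$ is causal and computable. By (T2), every factor of a track is a thread.

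The indices of an infinite thread name a sequence of tracks, each extending the previous one. Their limit is fair by (T2) and (T3). The thread is a suffix of this limit, so it is fair too. This proves (R1).

Now take an accepting run on $w$, and let $\beta$ be its cost. It resets every counter infinitely often. We can therefore write it as $\rho_0\theta_1\rho_1\theta_2\cdots$, where $\rho_0$ has length at least $\beta$ and $\theta_j$ resets counter $j\bmod d$. Replace each $\rho_j$ with $j\ge1$ by the path given by (T4). The end vertices do not change, so the result is a run on $w$. It witnesses (R2). ∎

**Lemma 6.** *Let $H$ be a finite graph with $M$ vertices whose traces are all in $R_A$. For every trace $w\otimes\gamma$, there is an accepting run of $A$ on $w$ with a suffix of cost at most $d(CMmn+1)$.*

*Proof.* Let $K=Mmn$, and fix a path of $H$ with trace $w\otimes\gamma$. We claim that every finite thread has cost at most $K$.

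Suppose that some factor of a thread increments a counter $c$ more than $K$ times without resetting it. Just before each of these increments, record the vertex of $H$, the index of the thread and the state of $A$. Two of these triples coincide, say at times $t<t'$.

Follow the path of $H$ up to time $t$, and then repeat its part between $t$ and $t'$ forever. This gives a lasso-shaped trace of $H$. Repeating the corresponding part of the thread gives an infinite thread of that trace. This thread increments $c$ infinitely often and never resets it, which contradicts (R1). The claim follows.

Now consider the run on $w$ given by (R2). It resets every counter infinitely often. By the claim, each $\rho_j$ with $j\ge1$ has cost at most $CK$. A factor of $\theta_1\rho_1\theta_2\cdots$ that does not reset a given counter meets at most $d$ of the paths $\rho_j$ and fewer than $d$ of the transitions $\theta_j$. So this suffix has cost at most $d(CK+1)$. Since $\rho_0$ is finite, the whole run has finite cost and is accepting. ∎

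**Theorem 7.** *The synthesis problem is decidable for ωB-automata and for ωS-automata. More precisely, let the objective of either player $P$ be given by an ωB-automaton $A$. Then:*

1. *one can decide in doubly exponential time whether $P$ has a winning strategy;*
2. *if so, one can compute within the same time a finite-state winning strategy and a number $N$, both at most doubly exponential, such that every play consistent with the strategy has an accepting run with a suffix of cost at most $N$;*
3. *if not, one can construct a computable winning strategy for the opponent.*

*Proof.* By Lemmas 4, 5 and 6, $(\Gamma,R_A,\mathsf{ann})$ is an annotated approximation of $L(A)$. Theorem 1 therefore applies, and gives item 3.

By Lemma 4, the annotated game reduces to a parity game with $v$ vertices and $p$ priorities, where $v$ is doubly exponential and $p$ is exponential. It can be solved in time $v^{O(p)}$, and the winner has a strategy with at most $v$ memory states. This gives item 1, and item 2 follows with Lemma 6.

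If Eve's objective is given by an ωS-automaton, we compute an ωB-automaton for its complement by Fact 1, and take $P$ to be Adam. ∎

**Remark (complexity).** A nondeterministic Büchi automaton is an ωB-automaton with one counter that is never incremented. Synthesis from ωB-automata thus inherits the folklore ExpTime lower bound for Büchi specifications; see [15, Proposition 6] for its finite-word version. For ωS-automata, the running time also includes the complementation of [4], and we claim only decidability.

## 4 Transfer to Other Synthesis Settings

**Partial observation.** Suppose that each input letter has a visible and a hidden component, and that Eve's strategy may depend only on the visible ones.

**Corollary 8.** *Synthesis under partial observation is decidable for ωB- and for ωS-automata.*

*Proof.* Let $W$ be the specification. Let $W'$ be the set of words of visible inputs and outputs all of whose completions by hidden inputs lie in $W$. A strategy wins for $W$ under partial observation iff it wins the ordinary game for $W'$. The language $W'$ is the complement of a projection of the complement of $W$. By Fact 1, it belongs effectively to the same class as $W$, so Theorem 7 applies. ∎

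**Lookahead.** A function $f:I^\omega\to O^\omega$ *realises* $W$ if $x\otimes f(x)\in W$ for all $x$. It is continuous if each output letter depends on finitely many input letters. Holtmann, Kaiser and Thomas [17] proved that realisability of an ω-regular language by a continuous function is decidable, and that it implies realisability with constant lookahead. By [6], the function can then be taken finite-state. For weak MSO+U, constant lookahead does not always suffice [24].

**Corollary 9.** *It is decidable whether an ωB-regular specification is realised by a continuous function. If it is, then a finite-state transducer with constant lookahead realises it.*

*Proof.* If a continuous $f$ realises $L(A)$, then $x\mapsto f(x)\otimes\mathsf{ann}(x\otimes f(x))$ is continuous and realises $R_A$.

Conversely, suppose that a continuous function realises $R_A$. Then so does a finite-state transducer with constant lookahead. Its input-output words are the traces of a finite graph whose vertices store a state and the buffered input. By Lemma 6, erasing the annotation gives a transducer realising $L(A)$. It remains to apply the decision procedure of [17] to $R_A$. ∎

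**Branching-time constraints.** A labelled infinite binary tree is *regular* if it has finitely many distinct subtrees. Rabin [23] proved that emptiness of regular tree languages is decidable, and that every nonempty one contains a regular tree.

**Corollary 10.** *Given a regular tree language $\mathcal T$ and an ωB-automaton $A$, one can decide whether some tree of $\mathcal T$ has all its branches labelled by words of $L(A)$. If some tree does, then a regular one does.*

*Proof.* Consider the trees over $\Sigma\times\Gamma$ that project into $\mathcal T$ and have all branches in $R_A$. They form an effectively regular tree language. Since $\mathsf{ann}$ is causal, it turns any solution into a tree of this language. Conversely, if the language is nonempty, it contains a regular tree. The branches of that tree are the traces of a finite graph, so its projection is a solution by Lemma 6. ∎

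## 5 Undecidability for ωBS-Automata

We reduce from the halting problem. Let $\mathcal M$ be a deterministic two-counter machine, started with both counters at zero in a non-halting state. Each non-halting state either increments a counter, or tests a counter and decrements it if it is positive.

### 5.1 Scripts and Faulty Executions

We use four piles of tokens: $1$ and $2$ for the counters, $F$ for fuel, and $U$ for used fuel. The *instructions* are $\mathsf{add}(X)$, $\mathsf{del}(X)$ and $\mathsf{zero}(X)$ for each pile $X$. We abbreviate $\mathsf{del}(X)\,\mathsf{add}(Y)$ by $\mathsf{mv}(X,Y)$.

A *phase* is a sequence of instructions with four parts.

1. The encoding of a path in the control graph of $\mathcal M$ that starts in the initial state and never enters the halting state. An increment of $c$ is encoded by $\mathsf{mv}(F,c)$, a decrement by $\mathsf{mv}(c,U)\,\mathsf{mv}(F,U)$, and a zero branch by $\mathsf{zero}(c)\,\mathsf{mv}(F,U)$.
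2. The instruction $\mathsf{zero}(F)$.
3. A word of $\mathsf{mv}(1,F)^*\,\mathsf{mv}(2,F)^*\,\mathsf{mv}(U,F)^*\,\mathsf{zero}(1)\,\mathsf{zero}(2)\,\mathsf{zero}(U)$.
4. The instruction $\mathsf{del}(F)$.

A *script* is a finite, possibly empty sequence of phases, followed by $\mathsf{zero}(F)$ and an end marker. Scripts form a regular language.

In an *exact execution*, $\mathsf{add}$ adds a token, $\mathsf{del}$ removes a token from a nonempty pile, and $\mathsf{zero}$ is applied only to empty piles.

An *$h$-faulty execution* starts with $h$ tokens, all on $F$. A $\mathsf{del}$ removes one token or none. An $\mathsf{add}$ adds a token unless the piles already hold $h$ tokens in total.

**Lemma 11.**

1. *If $\mathcal M$ does not halt, then for every $f\ge0$ some script has an exact execution starting with $f$ tokens, all on $F$.*
2. *If $\mathcal M$ halts after $T$ steps, then every $(T+1)$-faulty execution of a script applies some $\mathsf{zero}$ to a nonempty pile.*

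*Proof.* For item 1, a phase that starts with $f\ge1$ tokens can simulate $f$ steps of $\mathcal M$, return all tokens to $F$, and delete one. Repeat this until no token is left.

For item 2, suppose that every $\mathsf{zero}$ is applied to an empty pile. We show that before and after each phase, all tokens are on $F$ and there are at least $T$ of them. As $T\ge1$, this contradicts the final $\mathsf{zero}(F)$.

The property holds initially. Assume that it holds before some phase. A $\mathsf{mv}$ never decreases the total number of tokens. If its $\mathsf{del}$ removes nothing, then the total becomes $T+1$.

Suppose that every $\mathsf{del}$ in part 1 removes a token. Then part 1 follows the true computation of $\mathcal M$ and takes one token from $F$ per step. By part 2, it has at least $T$ steps, so it enters the halting state. This is excluded by the definition of a phase.

Hence the total is $T+1$ at the end of part 1, and it stays so until part 4. At least $T$ tokens remain after the phase, and by part 3 they are all on $F$. ∎

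### 5.2 The Game

**Protocol.** A play is a sequence of *sessions*. In a session, Eve first issues any number of instructions $\mathsf{add}(F)$. She then hands over to Adam, who issues a script, one instruction at a time. After every $\mathsf{add}$, Eve writes a pair of numbers $(\ell,r)$. After every $\mathsf{del}$, Adam writes such a pair.

Numbers are written in unary, with an end marker. In each round, the letter of the player who does not have the turn is ignored.

The first player to break the protocol loses. In particular, Adam's instructions in a session must always form a prefix of a script. A player who never finishes a number loses. Eve loses if she issues infinitely many opening instructions in one session, and Adam loses if he issues infinitely many instructions in one session. These conditions are ω-regular, and all remaining plays have infinitely many sessions.

**Faults.** Let $b<s$. A pair $(\ell,r)$ *hits* $(b,s)$ if $\ell\le b$ and $r\ge s$. It *misses* $(b,s)$ if $r\le b$ or $\ell\ge s$. No pair does both. We use the same words for the instruction carrying the pair.

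A session has a *$(b,s)$-fault* if one of the following holds:

- **(F1)** some $\mathsf{del}$ hits $(b,s)$, and every $\mathsf{add}$ of the session misses it;
- **(F2)** some $\mathsf{add}(X)$ hits $(b,s)$, a $\mathsf{zero}(X)$ occurs later in the session, and every $\mathsf{del}(X)$ between the two misses $(b,s)$.

A $(b,s')$-fault is also a $(b,s)$-fault whenever $b<s\le s'$. Eve wins a play with infinitely many sessions iff

$$\text{there is } b \text{ such that, for every } s>b, \text{ some session has a } (b,s)\text{-fault.}\tag{3}$$

**Theorem 12.** *The synthesis problem for ωBS-automata is undecidable.*

*Proof.* We show that Eve's objective is effectively ωBS-regular, and that she wins iff $\mathcal M$ halts.

*The objective is ωBS-regular.* By Fact 1, it suffices to recognise (3) on plays with infinitely many sessions. The automaton selects some sessions, and in each of them guesses the instructions involved in (F1) or (F2). In the hitting pair it marks $\ell$ as small and $r$ as large. In each pair that must miss, it marks either $r$ as small or $\ell$ as large. It counts small numbers on a B-counter and large numbers on an S-counter, and resets the counter after each marked number.

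In an accepting run, infinitely many sessions are selected, the small numbers have a bound $b$, and the large ones tend to infinity. This gives (3).

Conversely, assume (3). A session has a $(b,s)$-fault for only finitely many $s$, since such a fault requires a number $\ge s$. So there is an increasing sequence of sessions with $(b,s_i)$-faults, where $s_i\to\infty$. Marking these faults gives an accepting run.

*If $\mathcal M$ does not halt, Adam wins.* In each session he follows the exact execution of Lemma 11(1). He labels each token with the pair that Eve wrote when it was added, and repeats this pair when he deletes the token.

Every $\mathsf{del}$ then carries the pair of some $\mathsf{add}$, which rules out (F1). The pair of every $\mathsf{add}(X)$ is repeated by a $\mathsf{del}(X)$ before any later $\mathsf{zero}(X)$, which rules out (F2). So no session has a fault.

*If $\mathcal M$ halts after $T$ steps, Eve wins.* Let $h=T+1$. Eve keeps numbers $z_1<\dots<z_{2h}$, which she changes only between sessions. She has $h$ tokens, and token $i$ has the pair $(z_{2i-1},z_{2i})$. A $\mathsf{del}$ *touches* token $i$ if it does not miss $(z_{2i-1},z_{2i})$. She plays each session as follows.

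- She opens by adding all $h$ tokens to $F$, writing their pairs.
- At a $\mathsf{del}(X)$, she privately removes from $X$ one touched token, if $X$ has any.
- At an $\mathsf{add}(X)$, she puts on $X$ a token that is on no pile, and writes its pair. If there is no such token, she writes $(0,0)$, which misses every $(b,s)$.

We claim that every completed session has a $(z_j,z_{j+1})$-fault for some $j<2h$.

Suppose first that some $\mathsf{del}$, with pair $(\ell,r)$, touches two tokens $i<i'$. Then $\ell<z_{2i}$ and $r>z_{2i'-1}\ge z_{2i+1}$, so it hits $(z_{2i},z_{2i+1})$. All of Eve's pairs miss $(z_{2i},z_{2i+1})$, so (F1) holds.

Otherwise, each $\mathsf{del}$ touches at most one token. Eve's piles form an $h$-faulty execution. By Lemma 11(2), some $\mathsf{zero}(X)$ occurs while a token $i$ is on $X$. The $\mathsf{add}(X)$ that last placed it there hits $(z_{2i-1},z_{2i})$. No $\mathsf{del}(X)$ in between touches $i$, for it would have removed it. So (F2) holds, and the claim is proved.

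After each session, Eve chooses such an index $j$ and increases each of $z_{j+1},\dots,z_{2h}$ by one. She always follows the protocol, so she wins if there are only finitely many sessions.

If there are infinitely many, let $j$ be the least index that she chooses infinitely often. The number $z_j$ changes only when a smaller index is chosen, so it is eventually equal to a constant $b$. The number $z_{j+1}$ tends to infinity. Hence there are $(b,s)$-faults for arbitrarily large $s$, and (3) holds. ∎

## 6 Conclusion

Church's problem is decidable for ωB- and ωS-automata and undecidable for ωBS-automata. Thus it is decidable for each kind of counter separately, while for the two together it is undecidable even though emptiness is not. The positive results all come from one annotated approximation, which is independent of the game in which it is used.

Two questions remain open. The first is the exact complexity for ωB-automata, which lies between ExpTime and 2ExpTime. Our extra exponential comes from the numbers of tracks and pieces in Lemma 3. The second is synthesis from Boolean combinations of ωB-regular languages, a class that contains weak MSO+U and is contained in the ωBS-regular languages. There both players may need infinite memory, so Theorem 1 does not apply as it stands.

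## A Remaining Proofs of Section 3

### A.1 Proof of Lemma 2

A mode is an ordering of the counters, with positions $1,\dots,d$. Empty paths have a fixed mode and score $0$. Let $\kappa=N+2$.

Suppose that a transition is appended to a path of score $s$. In the current mode, let $r$ be the last position of a counter that the transition resets, and let $i$ be the last position of a counter that it increments. Each is $0$ if there is no such counter.

The new mode moves the reset counters to the front, keeping the relative order within the reset counters and within the others. Counters in positions greater than $r$ therefore stay in place. The new score is

$$
\begin{cases}
(\lfloor s/\kappa^{i-1}\rfloor+1)\,\kappa^{i-1} & \text{if } i>r,\\
\lfloor s/\kappa^{r}\rfloor\,\kappa^{r} & \text{otherwise.}
\end{cases}
$$

*(S1).* The new mode and the numbers $i$ and $r$ depend only on the old mode and the transition. Both expressions above are nondecreasing in $s$.

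*(S2).* Along a path of cost at most $N$, we maintain the following invariant. The score is $\sum_{j=1}^d h_j\kappa^{j-1}$, where $h_j\ge0$ is at most the number of increments of the counter in position $j$ since its last reset, or since the start of the path. In particular $h_j\le N$, so the $h_j$ are the digits of the score in base $\kappa$.

If $i>r$, the update clears the digits below position $i$ and adds one to $h_i$. The counters in positions $\ge i$ stay in place and are not reset, and the one in position $i$ is incremented.

Otherwise, the update clears $h_1,\dots,h_r$. The counters in positions greater than $r$ stay in place and are not reset.

The invariant is preserved in both cases, so the score stays below $\kappa^d$.

*(S3).* Suppose that a counter $c$ is incremented infinitely often and reset finitely often. After its last reset, its position never decreases, so it stabilises at some $p$. From then on $r<p$, since resetting a counter behind $c$ would move $c$ back.

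Consider the quantity $\lfloor s/\kappa^{p-1}\rfloor$ from that point on. An update of the first kind increases $s$. An update of the second kind leaves the quantity unchanged, because $r\le p-1$. So the quantity never decreases.

Each increment of $c$ has $i\ge p>r$, and replaces $s$ by a larger multiple of $\kappa^{p-1}$. The quantity thus increases infinitely often, and the scores are unbounded. ∎

### A.2 Proof of Lemma 4

A nondeterministic Büchi automaton recognises the violation of (R1) as follows. It waits, guesses a counter $c$, and then follows a thread that never resets $c$ and increments it infinitely often. It stores $c$, an index and a state of $A$, so it has $O(dmn)$ states.

A second Büchi automaton recognises (R2) by guessing the run and its decomposition. It stores the state of $A$, the value $j\bmod d$, the number of pieces used in the current $\rho_j$, and the index of the current thread if there is one. It accepts if it guesses infinitely many transitions $\theta_j$. It has $O(ndCm)$ states.

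Both automata have at most $k$ states, for some $k=2^{\mathrm{poly}(n,d)}$, and their alphabet is doubly exponential. By [22], each has an equivalent deterministic parity automaton with $2^{O(k\log k)}$ states and $O(k)$ priorities.

Complement the first and take its product with the second. The acceptance condition is a conjunction of two parity conditions, hence a Streett condition with $O(k)$ pairs. An index appearance record turns the product into a deterministic parity automaton with $2^{O(k\log k)}$ states and $O(k)$ priorities. Every step takes at most doubly exponential time. ∎
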